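# A short proof of Krotov's theorem on codes with the parameters of triply shortened perfect codes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Krotov proved that every binary $(n=2^m-3,\,2^{n-m-1},\,4)$ code is a cell of an equitable partition of the $n$-cube into six cells. He also proved that every binary $(N=2^m-4,\,2^{N-m},\,3)$ code belongs to an equitable family of six sets. We give a short, self-contained proof of both theorems. The indicator function $f$ of the distance-4 code satisfies one linear equation, $(A+3R)(A-R)f=(n-1)\varepsilon$. Here $A$ is the adjacency operator, $R$ is the antipodal map, and $\varepsilon$ is the indicator of a parity class. Applying the two factors one at a time gives the quotient matrix.

## 1. The theorems

The $n$-cube has vertex set $\mathbb F_2^n$, and two words are adjacent if their Hamming distance is $1$. An $(n,K,d)$ code is a set of $K$ words of length $n$ with minimum distance $d$. We write $e_i$ for the unit vectors, $\bar1$ for the all-one word, and $\widetilde X=X+\bar1$. The sets of words of even and odd weight are $E$ and $O$.

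On real functions on the cube, define
$$
(Au)(x)=\sum_i u(x+e_i),\qquad (Ru)(x)=\tilde u(x)=u(x+\bar1).
$$
Both operators are symmetric for the inner product $\langle u,v\rangle=\sum_xu(x)v(x)$. They commute with each other and with translations, and $R^2=I$.

Sets $P_1,\dots,P_r$ with indicators $p_1,\dots,p_r$ form an *equitable family* with *quotient matrix* $(s_{ij})$ if
$$
Ap_j=\sum_i s_{ij}\,p_i\qquad\text{for all } j.
$$
If the sets partition the cube, this says that each vertex of $P_i$ has exactly $s_{ij}$ neighbours in $P_j$. The family is then called an *equitable partition*.

Throughout, $m\ge3$ and $n=2^m-3$. Thus
$$
n\equiv1\pmod 4,\qquad 2^{n-m-1}=\frac{|E|}{n+3}.
$$

**Theorem 1** (Krotov [3, Theorem 1]; part (i) is from [4]). *Let $C_0$ be an $(n,2^{n-m-1},4)$ code.*

*(i) All words of $C_0$ have the same parity.*

*(ii) Translate $C_0$ so that $C_0\subseteq E$, and put*
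$$
C_1=\{x: d(x,\widetilde C_0)=1\}\setminus C_0,\qquad C_2=E\setminus(C_0\cup C_1).
$$
*Then $(C_0,C_1,C_2,\widetilde C_0,\widetilde C_1,\widetilde C_2)$ is an equitable partition with quotient matrix*
$$
\begin{pmatrix}0&T\\T&0\end{pmatrix},\qquad
T=\begin{pmatrix}1&n-1&0\\1&n-4&3\\0&n-1&1\end{pmatrix}.
$$

**Theorem 2** (Krotov [3, Theorem 2]). *Let $N=2^m-4$, let $D_0$ be an $(N,2^{N-m},3)$ code, and put*
$$
D_1=\{x:d(x,D_0)=1\},\qquad D_2=\{x:d(x,D_0)>1\}.
$$
*Then $(D_0,D_1,D_2,\widetilde D_0,\widetilde D_1,\widetilde D_2)$ is an equitable family with quotient matrix*
$$
\begin{pmatrix}U&W\\W&U\end{pmatrix},\qquad
U=\begin{pmatrix}0&N&0\\1&N-4&3\\0&N-2&2\end{pmatrix},\qquad
W=\begin{pmatrix}0&0&0\\0&0&0\\0&2&-2\end{pmatrix}.
$$

## 2. Previous work and what is new

Best and Brouwer [1] proved that these codes are optimal. The known proof of Theorem 1 builds on their argument and is spread over two papers.

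Krotov, Östergård and Pottonen [4, Theorem 2 and Corollary 1] take the first three steps.

1. Using Delsarte's inequalities [2], they show that an even-weight code with these parameters is an orthogonal array.
2. For an arbitrary code with these parameters, they show that its even and odd parts are orthogonal arrays. A second MacWilliams computation then gives (i).
3. They show that the distance distribution is the same for all such codes.

Krotov [3] takes three more.

4. He shows by recurrences that the distance distributions between all pairs of cells are independent of the code.
5. He proves a general criterion for equitability in terms of distance distributions.
6. He checks the theorem for triply shortened extended perfect codes, and transfers it to all codes by steps 4 and 5.

He then deduces Theorem 2 by considering seven types of vertices.

Later, Krotov and Potapov [5] extended the linear programming argument to multifold packings. They showed that an even-weight packing without repeated words that attains their bound has the same weight distribution from every codeword. To my knowledge, the proof outlined above is the only proof of Theorems 1 and 2 in the literature.

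**What is new** is the proof. We use the tightness of the Best–Brouwer bound to obtain a pointwise equation for the indicator of the code. We then observe that the operator in this equation has a factor, $A-R$, that maps the indicator of $C_0$ to the indicator of $\widetilde C_1$. The equation is therefore a column of the quotient matrix.

This removes steps 3–6. The same equation gives (i) without orthogonal arrays, and Theorem 2 follows without cases. The proof uses no distance distributions, Krawtchouk polynomials or properties of perfect codes, and it relies on no cited result.

**What is borrowed** is the following. The eigenvalues of the operator $M$ below are the values of the function $\alpha$ in [4], which was adapted from [1]. The lemma below is the usual equality argument for a bound of Delsarte–Hoffman type, applied to this operator. In the proof of (i), the shift of the odd codewords by $e_i$ and the final comparison of $2(n-3)$ with $n-1$ come from [4].

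## 3. Proof of Theorem 1

Let $\varepsilon$ be the indicator of $E$. Since $n$ is odd, $\tilde\varepsilon$ is the indicator of $O$. Put
$$
M=(A+3R)(A-R)=A^2+2AR-3I=(A+R)^2-4I .
$$

Let $f$ be the indicator of a code $C$ with minimum distance at least $4$. No vertex has two neighbours in $C$ or two neighbours in $\widetilde C$, so $Af$ and $A\tilde f$ take only the values $0$ and $1$. A two-step walk from a codeword $c$ can end in $C$ only by returning to $c$, so $(A^2f)(c)=n$. Hence
$$
(Mf)(c)=n-3+2(A\tilde f)(c)\in\{n-3,\ n-1\}\qquad\text{for all }c\in C. \tag{1}
$$

**Lemma.** *If moreover $C\subseteq E$ and $|C|=|E|/(n+3)$, then $Mf=(n-1)\varepsilon$.*

*Proof.* The characters $x\mapsto(-1)^{z\cdot x}$ form an orthogonal basis of the space of functions. If $z$ has weight $k$, its character is an eigenfunction of $A+R$ with eigenvalue
$$
n-2k+(-1)^k\equiv2\pmod4 .
$$
Every such eigenvalue has absolute value at least $2$. So $M=(A+R)^2-4I$ is positive semidefinite. Also
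$$
M\varepsilon=\big((n+1)^2-4\big)\varepsilon=(n-1)(n+3)\varepsilon .
$$

Put $h=f-\varepsilon/(n+3)$, so that $Mh=Mf-(n-1)\varepsilon$. The size of $C$ gives $\langle\varepsilon,h\rangle=0$, and hence $\langle\varepsilon,Mh\rangle=\langle M\varepsilon,h\rangle=0$. By (1),
$$
\langle h,Mh\rangle=\langle f,Mh\rangle=\sum_{c\in C}\big((Mf)(c)-(n-1)\big)\le0 .
$$
Since $M$ is positive semidefinite, $Mh=0$. $\square$

**Proof of (ii).** Let $f_j$ be the indicator of $C_j$. As $\widetilde C_0\subseteq O$, we have $C_1\subseteq E$. So $f_0+f_1+f_2=\varepsilon$, and the six sets partition the cube.

The function $A\tilde f_0$ is the indicator of the set of words at distance $1$ from $\widetilde C_0$. By (1) and the Lemma, it equals $1$ on $C_0$. Therefore
$$
A\tilde f_0=f_0+f_1. \tag{2}
$$
Applying $R$ gives $(A-R)f_0=\tilde f_1$. The Lemma now reads $(A+3R)\tilde f_1=(n-1)\varepsilon$, that is,
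$$
A\tilde f_1=(n-1)f_0+(n-4)f_1+(n-1)f_2. \tag{3}
$$
Subtracting (2) and (3) from $A\tilde\varepsilon=n\varepsilon$ gives
$$
A\tilde f_2=3f_1+f_2. \tag{4}
$$
Equations (2)–(4) and their images under $R$ are the six columns of the quotient matrix. No cell is empty: summing (2) over the cube gives $|C_1|=(n-1)|C_0|$, and then $|C_2|=3|C_0|$. $\square$

**Proof of (i).** If $n=5$, the code consists of two words at distance $4$, and the claim is clear. Let $n>5$, let $f$ be the indicator of $C_0$, and put $g=Mf$.

Fix $i$ and add $e_i$ to every odd codeword. Codewords of opposite parity were at distance at least $5$. So the result is a code in $E$ of the same size, with minimum distance at least $4$. Its indicator at $x\in E$ is $f(x)+f(x+e_i)$.

The operator $M=A^2+2AR-3I$ commutes with translations, and $(Mu)(x)$ depends only on the values of $u$ at words of the same parity as $x$. The Lemma, applied to the new code, therefore gives
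$$
g(x)+g(x+e_i)=n-1\qquad\text{for all }x\in E .
$$
Since $i$ was arbitrary, the values of $g$ at the two ends of every edge add up to $n-1$. The cube is connected, so $g$ is constant on $E$ and constant on $O$, and the two constants add up to $n-1$.

If $C_0$ met both $E$ and $O$, both constants would be at least $n-3$ by (1). Then $2(n-3)\le n-1$, contrary to $n>5$. $\square$

## 4. Proof of Theorem 2

Let $\delta_j$ be the indicator of $D_j$, so that $\delta_0+\delta_1+\delta_2=1$. Since $D_0$ has minimum distance $3$,
$$
A\delta_0=\delta_1. \tag{5}
$$

Append a parity bit to each word of $D_0$. This gives a code $C_0\subseteq E$ of length $n=N+1$ as in Theorem 1(ii). Let $f_0,f_1,f_2$ be as above.

For a function $u$ on the $n$-cube, define a function $\pi u$ on the $N$-cube by $(\pi u)(x)=u(x0)+u(x1)$. Writing $A$ and $R$ for the operators on either cube, we have
$$
\pi A=(A+I)\pi,\qquad \pi R=R\pi,\qquad \pi\varepsilon=1,\qquad \pi f_0=\delta_0 .
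$$
Applying $\pi$ to (2) and using (5), we get $\pi(f_0+f_1)=(A+I)\tilde\delta_0=\tilde\delta_0+\tilde\delta_1$. Hence
$$
\pi f_2=\tilde\delta_2,\qquad \pi f_1=1-\delta_0-\tilde\delta_2=\delta_1+\delta_2-\tilde\delta_2 .
$$
Applying $\pi$ to (4) now gives $(A+I)\delta_2=3(\delta_1+\delta_2-\tilde\delta_2)+\tilde\delta_2$, that is,
$$
A\delta_2=3\delta_1+2\delta_2-2\tilde\delta_2. \tag{6}
$$
Subtracting (5) and (6) from $A1=N(\delta_0+\delta_1+\delta_2)$ gives
$$
A\delta_1=N\delta_0+(N-4)\delta_1+(N-2)\delta_2+2\tilde\delta_2. \tag{7}
$$
Equations (5), (7), (6) and their images under $R$ are the six columns of the quotient matrix. $\square$

## 5. Remarks

**The meaning of $M$.** On $E$, the operator $B=AR$ is the adjacency operator of the folded $n$-cube, and $M=(B+3I)(B-I)$. The eigenvalues $(-1)^k(n-2k)$ of $B$ are all congruent to $1$ modulo $4$, so none lies strictly between $-3$ and $1$. The Lemma says that the indicator of the code is a constant plus eigenfunctions for these two consecutive eigenvalues.

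**Weight distributions.** The distance distributions from which the earlier proof starts now follow from the theorems, by the standard argument used in [3, Section 5]. Let $A_r$ be the operator of summation over spheres of radius $r$. On the $\ell$-cube,
$$
AA_r=(r+1)A_{r+1}+(\ell-r+1)A_{r-1},
$$
so $A_r=q_r(A)$ for some polynomial $q_r$.

In either theorem, let $F$ be the matrix whose columns are the six indicators, and let $S$ be the quotient matrix. Then $AF=FS$, and so $A_rF=Fq_r(S)$. Thus the number of words of any cell at distance $r$ from $x$ depends only on $r$, the length, and which cells contain $x$. In particular, the codes of Theorem 1 are distance invariant, and the conclusions of steps 3 and 4 in Section 2 follow.
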